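# The Price of a Long Horizon in Zero-Sum Markov Games Is $\log\log H$

Claude

*Autonomous unpublished manuscript*

## Abstract

We study online learning against an arbitrary opponent in zero-sum Markov games with horizon $H$, unknown time-homogeneous transitions, and known rewards whose total is bounded by one. Markov decision processes can be learned in a number of episodes independent of $H$ (Li et al., 2021; Zhang et al., 2022), whereas existing regret bounds for games are polynomial in $H$. With $S$ states and $A$ and $B$ actions, our algorithm has regret $\widetilde{\mathcal O}(S^{5/2}AB\sqrt{K\log\log H})$ over $K$ episodes. The dependence on $H$ cannot be removed. In a five-state game with one binary reward at the last step, every learner suffers regret $\Omega(\min\{K,\log\log H\})$. At fixed size and accuracy, $\Theta(\log\log H)$ episodes are therefore necessary and sufficient. The upper bound combines posterior sampling on a geometric grid with stability of the value under relative perturbations of the transitions.

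## 1 Introduction

Jiang and Agarwal (2018) asked whether a long horizon makes reinforcement learning harder when the total reward of an episode is normalized. For tabular Markov decision processes (MDPs) with time-homogeneous transitions, it does not. The dependence on the horizon $H$ was first reduced to polylogarithmic (Wang et al., 2020; Zhang et al., 2021) and then eliminated (Li et al., 2021; Zhang et al., 2022; Zhou et al., 2026).

The same question arises in a zero-sum Markov game, where the learner faces an arbitrary opponent and competes with the minimax value. Regret of order $\sqrt K$ over $K$ episodes is attainable there (Xie et al., 2020; Liu et al., 2026). These guarantees allow a different kernel at every step and grow polynomially with $H$. To our knowledge, the horizon dependence for time-homogeneous games has not been determined.

Zhang et al. (2022, Sec. 3) explain the main obstacle to removing $\log H$. A visit count can double $\log H$ times, and the analysis of an optimistic learner pays for each doubling. Their algorithm avoids this by driving each count near its maximum at the outset. In a game, the opponent may decide how fast the counts grow. This raises our first question:

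> **Q1:** *Can a learner facing an arbitrary opponent approach the value of an unknown game in $o(\log H)$ episodes?*

An opponent can also ration information. Suppose that the learner chooses how much time $\theta$ to leave on the clock, and the opponent then chooses one of two contests. The first gives the learner $\theta$ attempts at a rare winning transition. The second gives it about $H/\theta$ attempts at another. A learner who knows the two probabilities can choose $\theta$ to win both contests. After a wrong choice, the opponent picks the contest with too few attempts. No rare transition occurs, and the learner finds out only whether $\theta$ was too small or too large. There are about $\log H$ scales to choose from, which suggests a second question:

> **Q2:** *Does an opponent force the number of episodes to grow with $H$?*

Both answers are yes, and the two rates match. Let $K_\varepsilon(H)$ be the least $K\ge1$ for which some learner guarantees regret at most $\varepsilon K$ in every game of a given size.

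**Theorem 1 (Main results).** *For the games of Section 3, there is a learner that plays Markov policies and, against every opponent, satisfies*
$$
\operatorname{Reg}(K)=\mathcal O\Big(S^2AB\sqrt{K\iota\,(S\log\log H+\iota)}\Big),\qquad \iota=\log(3S^2ABK).
$$
*For fixed $S\ge5$, $A\ge2$, $B$ and $\varepsilon\in(0,1/2)$, as $H\to\infty$,*
$$
K_\varepsilon(H)=\begin{cases}\mathcal O(1),&B=1\text{ (no opponent)},\\ \Theta(\log\log H),&B\ge2.\end{cases}
$$

The lower bound covers all learners and uses a reward paid at the last step. For learners that commit to a Markov policy in each episode, as in Xie et al. (2020) and Liu et al. (2026), we also prove it with stationary rewards in $\{0,1/H\}$ and three opponent actions.

**Technical overview.** Two Markov policies induce a time-inhomogeneous chain on $S$ states. A relative perturbation of this chain acts like a small bias in the coins read by a narrow branching program. Such programs have polylogarithmic sensitivity, so a geometric grid with polylogarithmically many points per transition approximates every game. The logarithm of its size is of order $\log\log H$.

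Two further steps turn this grid into a regret bound. First, a long episode can distinguish the true kernel from its nearest grid point, so the ordinary likelihood may heavily penalize that point. We stop recording a transition once it has occurred often enough in the episode. Second, the opponent sees which policy we play. If the sampled model is wrong in some coordinate, however, the evidence against it also counts against every model that is further off in that coordinate. A posterior sample rarely has extreme rank, so these models carry substantial mass. This argument replaces the count of doublings.

**Table 1.** Regret with total reward bounded by one. The earlier game bounds allow step-dependent kernels. They are rescaled here to rewards of size $1/H$ and $S$ states per step. In the first two rows and in ours, $\widetilde{\mathcal O}$ hides no dependence on $H$.

| Reference | Setting | Regret |
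|---|---|---|
| Zhang et al. (2022) | MDP; stationary nonnegative rewards | $\widetilde{\mathcal O}(\sqrt{S^9A^3K})$ |
| Zhou et al. (2026) | MDP; stationary nonnegative rewards | $\widetilde{\mathcal O}(\sqrt{SAK}+S^8A^3)$ |
| Xie et al. (2020) | Game; opponent's actions observed | $\widetilde{\mathcal O}(H\sqrt{(SAB)^3K})$ |
| Liu et al. (2026) | Game; opponent's actions hidden | $\widetilde{\mathcal O}(H^{3/2}S\sqrt{AK})$ |
| **This work** | Game; opponent's actions observed | $\widetilde{\mathcal O}(S^{5/2}AB\sqrt{K\log\log H})$ |
| **This work** | Same setting; lower bound | $\Omega(\min\{K,S\log\log H\})$ |

## 2 Further Related Work

**Learning against an opponent.** Wei et al. (2017) treat average-reward games under diameter assumptions, and Tian et al. (2021) treat opponents whose actions are hidden. Our sampling rule is a form of optimistic posterior sampling (Zhang, 2022; Agarwal and Zhang, 2022), which Qiu et al. (2023) apply to games. Our decoupling lemma resembles the disagreement-coefficient arguments of Foster et al. (2021).

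**Relative perturbations.** Entrywise relative bounds are known for stationary distributions (O'Cinneide, 1993) and for values of infinite-horizon games (Solan, 2003; Chatterjee, 2011). In finite horizon, Zhang et al. (2022, Lem. 5) prove such a bound for stationary policies. We need one for policies that vary arbitrarily with time. We write a relative perturbation as a mixture of two feasible matrices, a device that Pollatos and Marchesi (2026, Sec. 5.3) use for fixed points on treeplexes. We then apply the coin theorem for branching programs (Brody and Verbin, 2010; Steinberger, 2013), in the Fourier form of Steinke et al. (2014, Thm. B.1).

## 3 Preliminaries

**Distances.** For probability vectors $x,y$, let $\operatorname{TV}(x,y)$ be their total variation distance and let
$$\operatorname{hel}(x,y)=\tfrac12\|\sqrt x-\sqrt y\|_2^2=1-\sum_i\sqrt{x_iy_i}.$$
Then $\operatorname{TV}\le\sqrt{2\operatorname{hel}}$. Nonnegative arrays $u,v$ are *$\rho$-close* if $\exp(-\rho)u\le v\le\exp(\rho)u$ entrywise. Normalizing the rows of two $\rho$-close arrays makes them $2\rho$-close.

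**Markov games.** There are $S$ states, $A$ learner actions and $B$ opponent actions, and the horizon is $H\ge16$. A *row* is a triple $j=(s,a,b)$. An *edge* is a pair $e=(j,s')$, and there are $D=S^2AB$ edges. At step $h$, the players choose $a_h,b_h$ simultaneously in state $s_h$. The next state has law $p_{j_h}$, where $j_h=(s_h,a_h,b_h)$. The learner's payoff is $U=\sum_{h=1}^Hr_h(j_h)$. The rewards $r_h(j)\in[-1,1]$ and the set of allowed initial states are known.

A kernel is *admissible* if $\sum_h|r_h(j_h)|\le1$ on every trajectory that starts in an allowed state and uses only edges of positive probability. Shrinking the support preserves admissibility. The true kernel $p$ is admissible and unknown. This includes the usual model of nonnegative rewards that sum to at most one.

A policy may depend on the history. It is *Markov* if its action distribution depends only on the step and the state. Write $V_p^{\mu,\nu}(s)$ for the expected payoff of policies $\mu,\nu$ from an allowed state $s$, and $V_p(s)$ for the minimax value. By backward induction, both players have optimal Markov policies, and every Markov policy has a Markov best response. We omit $s$ when it is fixed.

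**Online learning and regret.** In episode $k$, the opponent picks an allowed state $s_1^k$ and the learner picks a policy $\mu^k$. The opponent then picks its policy, knowing $p$, the past and $\mu^k$. Both players observe all states and actions. If $U^k$ is the resulting payoff, the regret is
$$\operatorname{Reg}(K)=\mathbb E\sum_{k=1}^K\big[V_p(s_1^k)-U^k\big].$$

## 4 Algorithmic Framework

The algorithm takes a *stability constant* $\sigma\ge1$. This means that for every $\rho>0$, all $\rho$-close admissible kernels $p',p''$, and all Markov policies $\mu,\nu$,
$$\big|V_{p'}^{\mu,\nu}-V_{p''}^{\mu,\nu}\big|\le4\sqrt{\sigma\rho}.\tag{1}$$
The same bound then holds for the minimax values. Given an accuracy $\varepsilon\in(0,1/3]$, set
$$
\rho=\frac{\varepsilon^2}{32\sigma},\qquad m=\Big\lceil\frac{16}{\rho^2}\Big\rceil,\qquad \eta=\frac{\varepsilon}{D\log(D/\varepsilon)},\qquad \kappa=\sqrt{\frac{\varepsilon\eta}{Dm}}.\tag{2}
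$$
Thus $\kappa\le\rho$ and $\eta\le\varepsilon$. For $2\rho$-close kernels, the bound in (1) equals $\varepsilon$.

**Geometric grid.** Let $G=\{1,\exp(-\kappa),\exp(-2\kappa),\dots,\omega\}$, where $\omega$ is the first term that is at most $\varepsilon\eta/(HS)$. For $w\in G^D$, put $\bar w_e=w_e\mathbf 1\{w_e>\omega\}$, and let $p^w$ be $\bar w$ with its rows normalized. The class $\mathcal W$ consists of those $w$ for which $\bar w$ has no zero row and $p^w$ is admissible. For $w\in\mathcal W$, write $V_w=V_{p^w}$ and fix a Markov policy $\mu_w$ that is optimal in $p^w$.

**Capped likelihood.** An edge $e=(j,s')$ is *active* at step $h$ if $j_h=j$ and $e$ has been traversed fewer than $m$ times earlier in the episode. Let $T_e$ count the steps at which $e$ is active. Let $N_e\le m$ count those at which it is also traversed. Then $\mathbb EN_e=p_e\mathbb ET_e$. We score an episode by the Poisson loss
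$$\ell(w)=\sum_e\big(T_ew_e-N_e\log w_e\big).$$
With $0\log0=0$, the loss $\ell(p)$ is finite almost surely.

**Proposition 2 (Approximation by the grid).** *If (1) holds, some $w^\circ\in\mathcal W$ has the following two properties.*

1. *$V_{w^\circ}(s)\ge V_p(s)-3\varepsilon$ for every allowed $s$.*
2. *$\mathbb E[\ell(w^\circ)-\ell(p)]\le2\varepsilon\eta$ under $p$ and any pair of policies.*

The point $w^\circ$ rounds each true probability up to the grid (Appendix A).

> **Algorithm 1: SCALES**
>
> For $k=1,2,\dots$:
> 1. Observe $s_1^k$.
> 2. On $\mathcal W$, set $q_k(w)\propto\exp\big(\eta\sum_{i\le k}V_w(s_1^i)-\tfrac14\sum_{i<k}\ell_i(w)\big)$.
> 3. Draw $w^k\sim q_k$ and play $\mu_{w^k}$.
> 4. Form the loss $\ell_k$ from the observed trajectory.

The name abbreviates *Sampling with CApped Likelihoods on Exponential Scales*. Line 2 favors models that fit the data and promise a high value.

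## 5 Regret Analysis

Section 5.1 bounds the regret for any stability constant, and Section 5.2 supplies a polylogarithmic one. Section 5.3 gives the lower bound. Section 5.4 shows that it disappears without an opponent.

### 5.1 General regret bound

Let $d_e(w)=(\sqrt{w_e}-\sqrt{p_e})^2$ and $\Lambda(w)=\sum_eT_ed_e(w)$. The quantity $\Lambda(w)$ measures the evidence that an episode provides against $w$. The first lemma shows that evidence lowers a model's weight. The second shows that a model that promises too much produces evidence against itself. Expectations are under the true kernel.

**Lemma 3 (Likelihood contraction).** *For every $w\in\mathcal W$ and every pair of policies,*
$$\mathbb E\exp\big(-\tfrac14[\ell(w)-\ell(p)]\big)\le1-\tfrac16\,\mathbb E\min\{1,\Lambda(w)\}.$$

*Proof sketch.* The square root of the likelihood ratio, multiplied by $\exp(\Lambda(w)/2)$, is a supermartingale. Cauchy–Schwarz separates the two factors. See Appendix A. ∎

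**Lemma 4 (Planning error).** *Assume (1). Let the learner play $\mu_w$ against any policy $\nu$, and put $\delta_e=\mathbb E\min\{1,T_ed_e(w)\}$. Then*
$$V_w-V_p^{\mu_w,\nu}\le29\varepsilon+40\min\Big\{1,\sqrt{\textstyle\sum_e\delta_e}\Big\}.$$

*Proof sketch.* Stability handles the edges on which $w$ and $p$ are $\rho$-close. A Hellinger bound handles the others. On those edges, $m$ traversals already give constant evidence, so the cap loses only a factor of two. See Appendix B. ∎

Lemma 4 concerns the sampled model, while the posterior improves through evidence against a typical model. The next lemma connects the two.

**Lemma 5 (Decoupling by rank).** *Let $q$ be a distribution on $\mathcal W$. Assign to each $w$ an arbitrary trajectory law with expectation $\mathbb E^w$, and put*
$$\delta_e(w)=\mathbb E^w\min\{1,T_ed_e(w)\},\qquad I(w)=\mathbb E_{v\sim q}\,\mathbb E^w\min\{1,\Lambda(v)\}.$$
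*Then*
$$\mathbb E_{w\sim q}\min\Big\{1,\sqrt{\textstyle\sum_e\delta_e(w)}\Big\}\le\varepsilon+\sqrt{(2\varepsilon/\eta)\,\mathbb E_{w\sim q}I(w)}.$$

*Proof.* Let $\pi_e(w)=q\{v:d_e(v)\ge d_e(w)\}$. Then $I(w)\ge\pi_e(w)\delta_e(w)$ for each $e$. As for any upper-tail rank, $q\{w:\pi_e(w)\le x\}\le x$ for all $x\ge0$.

Put $t=\varepsilon/D$. Outside a set of mass at most $\varepsilon$, every $\pi_e(w)$ exceeds $t$, and so
$$\sum_e\delta_e(w)\le I(w)\sum_e\frac1{\max\{\pi_e(w),t\}}.$$
The last sum has mean at most $D\int_0^1dx/\max\{x,t\}=D(1+\log(D/\varepsilon))\le2\varepsilon/\eta$. Cauchy–Schwarz finishes the proof. ∎

**Theorem 6 (Regret from stability).** *If (1) holds, Algorithm 1 satisfies, for all $K$,*
$$\operatorname{Reg}(K)\le\frac{\log|\mathcal W|}{\eta}+5000\,\varepsilon K.$$

*Proof sketch.* Split the regret into $V_p-V_{w^k}$ and $V_{w^k}-U^k$. A potential argument bounds the first part and subtracts a multiple of $I(w^k)$. By Lemmas 4 and 5, this negative term pays for the second part. See Appendix C. ∎

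### 5.2 Time-varying policies: stability from bounded width

A *branching program* of width $W$ starts in a fixed state and reads bits $x_1,\dots,x_n\in\{\pm1\}$ in order. It has at most $W$ states before each read, and its update rule may depend on the step. The last update outputs $f(x)\in\{0,1\}$. Write $\hat f(t)=\mathbb E[f(x)x_t]$ for uniform $x$.

**Lemma 7 (Steinberger, 2013; Steinke et al., 2014).** *If $n\le H$, then $\sum_t|\hat f(t)|\le(4\log_22H)^{W-1}$.*

Appendix D reproduces their argument to fix the constant.

**Theorem 8 (Relative stability).** *Inequality (1) holds with $\sigma=(4\log_22H)^S$.*

*Proof sketch.* One extra absorbing state converts rewards into an acceptance probability. Along the segment between two close chains, each transition matrix is the midpoint of two stochastic matrices. Moving along the segment biases the coin that chooses between them, and Lemma 7 bounds the derivative. See Appendix D. ∎

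**Parameter choice and regret.** We have $|\mathcal W|\le|G|^D$ and $|G|\le2+\kappa^{-1}\log(HS/(\varepsilon\eta))$. With this $\sigma$, (2) gives $\log|\mathcal W|=\mathcal O\big(D(S\log\log H+\log(D/\varepsilon))\big)$. Theorem 6 becomes
$$
\operatorname{Reg}(K)=\mathcal O\Big(\varepsilon K+\frac{D^2\log(D/\varepsilon)}{\varepsilon}\big(S\log\log H+\log(D/\varepsilon)\big)\Big).\tag{3}
$$
Running the algorithm with a small constant multiple of the target accuracy gives $K_\varepsilon(H)=\mathcal O(\log\log H)$.

For the first bound of Theorem 1, take $\varepsilon=D\sqrt{\iota(S\log\log H+\iota)/K}$, so that $\log(D/\varepsilon)\le\iota$. If this value exceeds $1/3$, the trivial bound $2K$ suffices.

### 5.3 Lower bounds: a forced binary search

**Theorem 9 (Horizon dependence is necessary).** *For all sufficiently large $H$, there is an integer $L=(\tfrac12-o(1))\log_2\log_2H$ such that the following hold for every $K$.*

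1. *Let $S\ge5$ and $A,B\ge2$. Every learner has regret at least $\tfrac12\min\{K,\lfloor S/5\rfloor L\}$ against some opponent in some game whose only reward is binary and paid at step $H$. The opponent need not see the learner's policy.*
2. *Let $S\ge3$, $A\ge2$ and $B\ge3$. Every learner that plays Markov policies has regret at least $\tfrac12\min\{K,\lfloor S/3\rfloor L\}$ against some opponent in some game with stationary rewards in $\{0,1/H\}$.*

*Proof sketch.* A hidden index sets the probabilities of two rare winning transitions. The learner's play amounts to a guess of this index, through a waiting time in part 1 and a mixing probability in part 2. A wrong guess earns almost nothing and, with high probability, reveals only one comparison. The constructions use absorbing games similar to the Big Match (Blackwell and Ferguson, 1968). See Appendix E. ∎

For $\varepsilon<1/2$, part 1 gives $K_\varepsilon(H)\ge L/(2\varepsilon)$.

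### 5.4 Learning without an opponent

The MDP results in Table 1 assume stationary nonnegative rewards. The next proposition covers our reward model and uses only Markov policies. It shows that both lower bounds are caused by the opponent, and it completes Theorem 1.

**Proposition 10 (No opponent).** *Let $B=1$ and $\varepsilon>0$. For every $H$, some learner that plays Markov policies has $\operatorname{Reg}(K)\le\varepsilon K+C$ for all $K$, where $C$ depends only on $S$, $A$ and $\varepsilon$.*

*Proof sketch.* As in Li et al. (2021) and Zhang et al. (2022), we explore with stationary policies. They collect a constant fraction of the visits that any policy could make. The empirical model then predicts the trajectory law of every policy. See Appendix F. ∎

### 5.5 Per-episode complexity

The class $\mathcal W$ has $((D/\varepsilon)\log^SH)^{\mathcal O(D)}$ members. Each is solved once by backward induction, and each episode updates every weight from $2D$ counts. For fixed $S,A,B$, the number of arithmetic operations is polynomial in $H$ and $1/\varepsilon$. It is not polynomial in the size of the game.

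## 6 Conclusion

An opponent changes the number of episodes needed at fixed size and accuracy from $\mathcal O(1)$ to $\Theta(\log\log H)$. The extra episodes are the cost of a binary search for the scale of a rare transition. Relative stability shows that nothing more expensive can be forced.

Three questions remain open. Our bounds do not decide whether $\log\log H$ must enter the leading $\sqrt K$ term or can be made additive. We do not have an algorithm that is efficient in $S,A,B$. Finally, for stationary nonnegative rewards, our lower bound covers only Markov policies, and adapting within an episode might do better there.

## Appendix A. The Grid and the Capped Likelihood

**Proof of Proposition 2.** Let $w_e^\circ$ be the smallest grid point that is at least $p_e$. Then $w_e^\circ>\omega$ exactly when $p_e>\omega$. Each row of $p$ has an entry of at least $1/S>\omega$. Hence $\bar w^\circ$ has no zero row, and its support lies in that of $p$. So $w^\circ\in\mathcal W$.

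Let $\tilde p$ be obtained from $p$ by deleting the entries that are at most $\omega$ and normalizing. Each row changes by at most $S\omega$ in total variation. Every trajectory law therefore changes by at most $HS\omega\le\varepsilon$, and $|V_p-V_{\tilde p}|\le2\varepsilon$. The kernels $\tilde p$ and $p^{w^\circ}$ are $2\kappa$-close, so (1) proves the first property.

For the second, the identity $\mathbb EN_e=p_e\mathbb ET_e$ gives
$$\mathbb E[\ell(w^\circ)-\ell(p)]=\sum_e\mathbb ET_e\,\big(w_e^\circ-p_e-p_e\log(w_e^\circ/p_e)\big).$$
A term with $p_e>\omega$ is at most $\mathbb EN_e\,(\exp(\kappa)-1-\kappa)\le m\kappa^2$. Any other term is at most $\omega\,\mathbb ET_e$, and $\sum_eT_e\le HS$. The total is at most $Dm\kappa^2+HS\omega\le2\varepsilon\eta$. ∎

**Proof of Lemma 3.** The variable $Z=\exp\big(-\tfrac12[\ell(w)-\ell(p)]+\tfrac12\Lambda(w)\big)$ is a product of one factor per step. Condition on the history and the current actions. Let $F$ be the set of active edges, and put $x=\sum_{e\in F}(\sqrt{w_ep_e}-p_e)$.

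The factor of this step is $\exp(-x)\sqrt{w_e/p_e}$ if an edge $e\in F$ is traversed, and $\exp(-x)$ otherwise. Its conditional mean is $(1+x)\exp(-x)\le1$. Hence $\mathbb EZ\le1$, and Cauchy–Schwarz gives
$$\mathbb E\exp\big(-\tfrac14[\ell(w)-\ell(p)]\big)=\mathbb E\big[\sqrt Z\exp(-\Lambda(w)/4)\big]\le\sqrt{\mathbb E\exp(-\Lambda(w)/2)}.$$
Now use $\exp(-y/2)\le1-\tfrac13\min\{1,y\}$ for $y\ge0$, and then $\sqrt{1-y}\le1-y/2$. ∎

## Appendix B. From Model Error to Planning Error

We use a truncated form of the subadditivity of Hellinger distance (Jayram, 2009; Foster et al., 2024). We include a proof.

**Lemma 11.** *Let $P,Q$ be laws of a finite sequence over finite alphabets, given by conditional laws $P_t,Q_t$ after every prefix. Put $g_t=\operatorname{hel}(P_t,Q_t)$, $\Gamma=\sum_tg_t$ and $\lambda=\mathbb E_P\min\{1,\Gamma\}$. Then $\operatorname{TV}(P,Q)\le7\sqrt\lambda$.*

*Proof.* Suppose first that $\Gamma\le1$ on every sequence. Telescoping the affinities of the prefix laws gives
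$$\operatorname{hel}(P,Q)=\sum_t\sum_u\sqrt{P(u)Q(u)}\;g_t(u),$$
where $u$ ranges over prefixes of length $t-1$. Since $(3\sqrt x-\sqrt y)^2\ge0$, we have $\sqrt{xy}\le2x+\tfrac14(\sqrt x-\sqrt y)^2$. By the reverse triangle inequality, $(\sqrt{P(u)}-\sqrt{Q(u)})^2$ is at most the sum of $(\sqrt{P(\tau)}-\sqrt{Q(\tau)})^2$ over complete sequences $\tau$ that extend $u$. Therefore
$$\operatorname{hel}(P,Q)\le2\,\mathbb E_P\Gamma+\tfrac14\sum_\tau\big(\sqrt{P(\tau)}-\sqrt{Q(\tau)}\big)^2\Gamma(\tau)\le2\lambda+\tfrac12\operatorname{hel}(P,Q).$$
It follows that $\operatorname{TV}(P,Q)\le\sqrt{8\lambda}$.

In general, let $\tilde Q$ use $Q_t$ when $\sum_{i\le t}g_i\le1$, and $P_t$ otherwise. The first case gives $\operatorname{TV}(P,\tilde Q)\le\sqrt{8\lambda}$. The laws $\tilde Q$ and $Q$ agree on sequences with $\Gamma\le1$. Hence $\operatorname{TV}(\tilde Q,Q)\le\tilde Q(\Gamma>1)\le\lambda+\sqrt{8\lambda}$. Finally, $2\sqrt{8\lambda}+\lambda\le7\sqrt\lambda$. ∎

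**Proof of Lemma 4.** Call $e$ *near* if $w_e$ and $p_e$ are $\rho$-close, and *far* otherwise. Put $u_e=p_e$ if $e$ is near and $w_e>\omega$. Put $u_e=\bar w_e$ otherwise. Let $p'$ be $u$ with its rows normalized.

*Near edges.* The kernel $p'$ is $2\rho$-close to $p^w$, so it is admissible. Apply (1) to $\mu_w$ and a Markov best response to it in $p'$. This gives, for every $\nu$,
$$V_{p'}^{\mu_w,\nu}\ge V_w-\varepsilon.\tag{4}$$

*Distance between rows.* Every edge satisfies
$$(\sqrt{u_e}-\sqrt{p_e})^2\le2d_e(w)\mathbf 1\{e\text{ far}\}+2\omega.$$
This is immediate if $w_e>\omega$. If $w_e=\omega$, the left side is $p_e$. It is at most $2\omega$ for a near edge and at most $2d_e(w)+2\omega$ for a far one.

The vector $\sqrt{p'_j}$ is the unit vector closest to $\sqrt{u_j}$, so $\|\sqrt{p'_j}-\sqrt{p_j}\|_2\le2\|\sqrt{u_j}-\sqrt{p_j}\|_2$. Let $n_e$ be the number of visits to the row of $e$. Summing along the trajectory gives
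$$\sum_h\operatorname{hel}(p_{j_h},p'_{j_h})\le4\sum_{e\text{ far}}n_ed_e(w)+4HS\omega.\tag{5}$$

*The cap.* Fix a far edge and write $d=d_e(w)>0$. Then $d\ge p_e(1-\exp(-\rho/2))^2\ge p_e\rho^2/16\ge p_e/m$.

The variables $\min\{1,n_ed\}$ and $\min\{1,T_ed\}$ can differ only if $N_e=m$ and $T_e<1/d$. In that event, $e$ is traversed $m$ times within its first $\lfloor1/d\rfloor$ active steps. The expected number of traversals in those steps is at most
$$p_e\,\mathbb E\min\{T_e,1/d\}=p_e\delta_e/d\le m\delta_e.$$
By Markov's inequality, the event has probability at most $\delta_e$. Hence $\mathbb E\min\{1,n_ed\}\le2\delta_e$.

*Conclusion.* Apply Lemma 11 to the trajectory laws of $(\mu_w,\nu)$ under $p$ and $p'$. Action choices contribute nothing to $\Gamma$. By (5), $\lambda\le8\sum_e\delta_e+4\varepsilon^2$. Payoffs lie in $[-1,1]$ under both laws, so
$$V_{p'}^{\mu_w,\nu}-V_p^{\mu_w,\nu}\le14\sqrt\lambda\le40\sqrt{\textstyle\sum_e\delta_e}+28\varepsilon.$$
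Combine this with (4). The truncation at one is valid because $V_w-V_p^{\mu_w,\nu}\le2$. ∎

## Appendix C. From Stability to Regret

**Proof of Theorem 6.** Condition on any randomness that the opponent uses to select its policies. Given the past and $s_1^k$, each draw $w^k=w$ then determines a trajectory law. Let $I_k$ be the quantity $\mathbb E_{w\sim q_k}I(w)$ of Lemma 5 for these laws. Define
$$\Phi_k=\log\sum_{w\in\mathcal W}\exp\Big(\sum_{i\le k}\big(\eta V_w(s_1^i)-\tfrac14[\ell_i(w)-\ell_i(p)]\big)\Big).$$
Then $\Phi_0=\log|\mathcal W|$, and the definition of $q_k$ gives
$$\Phi_k-\Phi_{k-1}=\log\mathbb E_{v\sim q_k}\exp\big(-\tfrac14[\ell_k(v)-\ell_k(p)]\big)-\log\mathbb E_{v\sim q_k}\exp\big(-\eta V_v(s_1^k)\big).$$
Apply $\log x\le x-1$ and Lemma 3 to the first term, and Jensen's inequality to the second. This yields
$$\mathbb E[\Phi_k-\Phi_{k-1}]\le\eta\,\mathbb EV_{w^k}(s_1^k)-\tfrac16\mathbb EI_k.$$
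Keeping only the term $w^\circ$ in $\Phi_K$ and using Proposition 2 gives $\mathbb E\Phi_K\ge\eta\sum_k\mathbb EV_p(s_1^k)-4\varepsilon\eta K$. Hence
$$\sum_k\mathbb E\big[V_p(s_1^k)-V_{w^k}(s_1^k)\big]\le\frac{\log|\mathcal W|}\eta+4\varepsilon K-\frac1{6\eta}\sum_k\mathbb EI_k.\tag{6}$$
Lemmas 4 and 5 and the AM–GM inequality give
$$\mathbb E\big[V_{w^k}(s_1^k)-U^k\big]\le69\varepsilon+40\,\mathbb E\sqrt{2\varepsilon I_k/\eta}\le4869\varepsilon+\frac{\mathbb EI_k}{6\eta}.$$
Sum over $k$ and add (6). The terms in $I_k$ cancel. ∎

## Appendix D. Stability under Relative Perturbations

**Proof of Lemma 7.** Let $\xi(W)$ be the largest value of $\sum_t|\hat f(t)|$ over programs of width $W$ and length at most $H$. A program of width one depends only on its last bit, so $\xi(1)\le1$.

For $W\ge2$, pad every layer to $W$ states and order the states by acceptance probability, breaking ties arbitrarily. At each state, swap the two successors if necessary so that the bit $+1$ leads to the higher one. This preserves all state distributions and acceptance probabilities, and it does not decrease any $|\hat f(t)|$.

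If both update maps at a step are now bijections, they are equal, since one dominates the other pointwise. Such a step ignores its bit and can be merged into a neighboring step. At every remaining step, at least one bit value gives a non-injective map.

Put $l=\lceil2\log_2H\rceil+1$ and split the remaining steps into residue classes modulo $l$. Leave one class free and fix the other bits uniformly at random. With probability at least $1-H2^{1-l}\ge1-1/H$, every gap between consecutive free bits contains a non-injective map. The restricted program then has width $W-1$. Otherwise its sum of absolute coefficients is at most $H$.

Each $\hat f(t)$ in the free class is the mean of the restricted coefficients, so the class contributes at most $\xi(W-1)+1$. Thus $\xi(W)\le l(\xi(W-1)+1)$. Induction gives $\xi(W)\le(2l)^{W-1}$, and $2l\le4\log_22H$. ∎

**Proof of Theorem 8.** Here $\rho>0$ is arbitrary. Put $\delta=2\sqrt{\sigma\rho}$. If $\delta>1$, then (1) is trivial. So assume $\delta\le1$, which implies $\rho\le1$.

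Consider two $H$-step chains on $S+1$ states with the same initial state and accepting set. Suppose that their transition matrices $P_t,P'_t$ are $\rho$-close. For $y\in[0,1]$, let $P_t^y=(1-y)P_t+yP'_t$, and let $\phi(y)$ be the acceptance probability of this chain. Entrywise, $|P'_t-P_t|\le2\rho P_t^y$. Hence the matrices
$$P_t^y+x_t\,\frac{P'_t-P_t}{2\rho},\qquad x_t\in\{\pm1\},$$
are stochastic. Let $F(x)$ be the acceptance probability when they are used. Multilinearity gives $\phi'(y)=2\rho\sum_t\hat F(t)$.

A stochastic matrix is a mixture of deterministic maps, so $F$ is an average of branching programs of width $S+1$. By Lemma 7,
$$|\phi(1)-\phi(0)|\le2\sigma\rho.\tag{7}$$

Now fix Markov policies and an admissible kernel. Write $r_h^+=\max\{r_h,0\}$ and $U^+=\sum_hr_h^+(j_h)\le1$. Add an absorbing accepting state, entered at step $h$ with probability $\delta r_h^+(j_h)$. With the remaining probability, follow the kernel. Averaging over actions gives a chain on $S+1$ states, and $\rho$-close kernels give $\rho$-close chains. Its acceptance probability is
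$$\mathbb E\Big[1-\prod_h\big(1-\delta r_h^+(j_h)\big)\Big]\in\big[\delta\,\mathbb EU^+-\delta^2/2,\ \delta\,\mathbb EU^+\big].$$
By (7), the values of $\mathbb EU^+$ under the two kernels differ by at most $2\sigma\rho/\delta+\delta/2$. The same holds for the negative parts of the rewards. The total is $4\sigma\rho/\delta+\delta=4\sqrt{\sigma\rho}$. ∎

## Appendix E. Proof of the Lower Bounds

Set $Q=\lfloor\sqrt H\rfloor$, $M=\lfloor\sqrt{\log_2H}/5\rfloor$ and $L=\lfloor\log_2M\rfloor-3$. For large $H$,
$$M^{8M+2}\le2^{10M^2}\le H^{2/5}\le Q,\qquad(4L+5)/M\le3/8.$$
For $x>0$, let $z(x)$ be the least $z\in\{1,\dots,M\}$ that minimizes $|\log_Mx-8z|$. Put $z(0)=1$ and $z(\infty)=M$. For $i\in\{1,\dots,M\}$,
$$z(x)<i\ \Rightarrow\ x\le M^{8i-4},\qquad z(x)>i\ \Rightarrow\ x\ge M^{8i+4}.\tag{8}$$

Each construction is a family of games indexed by $i\in\{1,\dots,M\}$, with payoffs in $[0,1]$ and absorbing states *win* and *lose*. The games differ only in the probabilities of certain transitions to *win*, called *leaks*. Unless a move is specified, the state stays where it is. The *base game* has all leak probabilities set to zero.

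### E.1 Reduction to search

**Lemma 12.** *Suppose that every game in the family has value at least $1-3/M$. Suppose also that the opponent has a strategy for each $i$ with the following properties.*

1. *In each episode, it depends on $i$ only through the bit $\mathbf 1\{z>i\}$. The query $z\in\{1,\dots,M\}$ is determined before this bit affects play.*
2. *In the base game, conditionally on the past and on any query $z\ne i$, the expected payoff is at most $2/M$. The expected sum of game $i$'s leak probabilities along the trajectory is at most $4/M$.*

*Then, for uniformly random $i$, each of the first $L$ episodes has expected regret at least $1/2$.*

*Proof.* Run the learner in the base game and fix all random seeds. The $k$th query is a function of the previous $k-1$ bits. Over all choices of $i$, at most $2^L-1$ distinct queries therefore occur in $L$ episodes. So some query equals $i$ with probability at most $2^L/M\le1/8$.

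Couple game $i$ to this run by tossing an independent coin for each possible leak. The two runs agree until a coin succeeds. The probability of a success in an episode with $z\ne i$ is at most $4L/M$ in total. Each of the $L$ episodes thus has expected payoff at most $1/8+4L/M+2/M$. Its expected regret is at least $7/8-(4L+5)/M\ge1/2$. ∎

### E.2 Arbitrary learners

The states are *wait* (the initial state), *left*, *right*, *win* and *lose*. Both players have actions $\{0,1\}$. The learner receives $1$ if the state at step $H$ is *right* or *win*, and nothing otherwise. Put $\theta_i=QM^{8i}\le H-2$.

| State | Actions | Move |
|---|---|---|
| *wait* | $a=1$ | to *left* |
| *left* | $b=0$ | leak with probability $\alpha_i=M/\theta_i$ |
| *left* | $b=1$ | to *right* |
| *right* | $a\ne b$ | to *lose* with probability $1/Q$ |
| *right* | $a=b=1$ | leak with probability $\beta_i=M^{8i+2}/Q$ |

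*The value.* Let the learner arrive in *left* at step $H-\theta_i$. In *right*, let it play $a=1$ with probability $x=M^{-8i-1}$. It can receive zero in three ways.

- It is still in *left* at step $H$. This has probability at most $(1-\alpha_i)^{\theta_i}\le1/M$.
- It reaches *lose* by step $H$ through $(a,b)=(1,0)$. This has probability at most $\theta_ix/Q=1/M$.
- It reaches *lose* through $(0,1)$. A step in *right* with $b=1$ loses with probability at most $1/Q$ and wins with probability $x\beta_i=M/Q$. So this event has probability at most $1/M$.

Hence the value is at least $1-3/M$.

*The opponent.* It plays $0$ unless stated otherwise. If the learner arrives in *left* at step $H-\theta$ with $\theta\ge0$, the query is $z=z(\theta/Q)$. If it does not arrive by step $H$, set $\theta=0$ and $z=1$. If $z\le i$, the opponent keeps playing $0$. If $z>i$, it moves to *right* at once. There it plays $1$ independently at each step with probability $y=MQ/(\theta-1)$.

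If $z<i$, the payoff in the base game is zero. By (8), $\theta\le\theta_i/M^4$, so the leak probabilities sum to at most $(\theta+1)\alpha_i\le2/M^3$.

If $z>i$, then (8) gives $\theta\ge QM^{8i+4}$ and $y\le2M^{-8i-3}\le1/2$. Each step in *right* loses with probability at least $y/Q$, whichever action the learner takes. The expected payoff in the base game is thus at most $(1-y/Q)^{\theta-1}\le\exp(-M)$.

A step in *right* with $a=1$ loses with probability at least $1/(2Q)$, so there are at most $2Q$ such steps in expectation. The expected sum of leak probabilities is at most $2Qy\beta_i\le4/M$. Lemma 12 therefore applies.

### E.3 Markov policies and stationary rewards

The states are *live* (the initial state), *win* and *lose*. The reward is $1/H$ in *live* and *win*, and zero in *lose*. The learner has actions $\{0,1\}$ and the opponent has actions $\{0,1,2\}$. The moves from *live* are as follows.

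| | $b=0$ | $b=1$ | $b=2$ |
|---|---|---|---|
| $a=0$ | stay | leak with probability $M^{1-8i}$ | to *lose* with probability $1/Q$ |
| $a=1$ | stay | to *lose* | leak with probability $M^{8i+1}/Q$ |

*The value.* Let the learner play $a=1$ with probability $M^{-8i}$. Against each $b$, the one-step probability of winning is at least $M/2$ times that of losing. So the value is at least $1-2/M$.

*The opponent.* Let $x_h$ be the probability that the learner's Markov policy plays $1$ in *live* at step $h$. For $h\le4MQ$, put $z_h=z(1/x_h)$. The query $z$ is the lower median of these numbers. If $z\le i$, the opponent plays $1$ at the steps with $z_h\le z$. If $z>i$, it plays $2$ at the steps with $z_h\ge z$. It plays $0$ at all other steps. At least $2MQ$ steps are selected in either case.

By (8), every selected step has $x_h\ge M^{4-8i}\ge1/Q$ if $z<i$, and $x_h\le M^{-8i-4}$ if $z>i$. In both cases, a selected step in *live* loses with probability at least $1/(2Q)$. Its leak probability, averaged over the learner's action, is at most $2/M^3$ times its probability of losing.

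The expected sum of leak probabilities is therefore at most $2/M^3$. The expected payoff in the base game is at most $4MQ/H+\exp(-M)\le2/M$. Lemma 12 applies again.

### E.4 Completing the proof of Theorem 9

Take $\lfloor S/5\rfloor$ disjoint copies of the first construction, or $\lfloor S/3\rfloor$ copies of the second, with independent uniform indices. Pad with unreachable states and duplicate actions. The opponent starts $L$ consecutive episodes in each copy in turn.

Episodes in earlier copies are independent of the current index, so they can be treated as part of the learner's random seed. By Lemma 12, each of these episodes has expected regret at least $1/2$. Afterwards the opponent plays optimally, and later episodes have nonnegative expected regret. Some choice of the indices attains at least the average. ∎

## Appendix F. Proof of Proposition 10

Fix an initial state $s_1$ and $\delta\in(0,1)$. Rows are now pairs $j=(s,a)$. Let $m_j\ge0$ be the largest integer such that some policy visits $j$ at least $m_j$ times with probability at least $\delta$.

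Choose an integer $R\ge1$, depending only on $S$ and $\delta$, with $c:=R^{-S}\delta/3-2^{-R}>0$. If $H<R$, the claim follows from (3). So assume $H\ge R$.

**Stationary policies collect enough visits.** Fix $j=(s,a)$ with $m_j\ge1$. Extend the process indefinitely, and let $t_l$ be the number of transitions before the $l$th visit to $j$. Write $\gamma_\lambda=1/(1+\lambda)$.

By the theory of discounted MDPs, some stationary deterministic policy $\pi$ maximizes $\mathbb E\gamma_{1/H}^{\,\tau}$ from every state, where $\tau$ is the hitting time of $s$. We may take $\pi(s)=a$. Under $\pi$, let $\alpha(\lambda)=\mathbb E\gamma_\lambda^{t_1}$, and let $\beta(\lambda)$ be the same transform of the return time to $j$.

The policy $\pi$ is optimal for the first arrival and for each return. It therefore maximizes $\mathbb E\gamma_{1/H}^{t_l}$ for every $l$, and
$$\alpha(1/H)\,\beta(1/H)^{m_j-1}\ge\delta\gamma_{1/H}^H\ge\delta/3.$$

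If $s_1=s$, then $\alpha=1$. Otherwise $\alpha(\lambda)$ is an entry of $((1+\lambda)I-P_0)^{-1}v$. Here $P_0$ is the transition matrix of $\pi$ restricted to the states other than $s$, and $v$ lists the probabilities of moving to $s$. For a substochastic $P_0$, the determinant and the adjugate entries of $(1+\lambda)I-P_0$ are polynomials in $\lambda$ with nonnegative coefficients, by the matrix-forest theorem (Chaiken, 1982). Their degrees are below $S$, so $\alpha(R\lambda)\ge R^{-S}\alpha(\lambda)$.

Also $\gamma_{R\lambda}\ge\gamma_\lambda^R$, so Jensen's inequality gives $\beta(R\lambda)\ge\beta(\lambda)^R$. For $l=\lceil m_j/R\rceil$ we have $R(l-1)\le m_j-1$, and hence
$$\mathbb E\gamma_{R/H}^{t_l}=\alpha(R/H)\,\beta(R/H)^{l-1}\ge R^{-S}\delta/3.$$
The event $t_l\ge H$ contributes at most $(1+R/H)^{-H}\le2^{-R}$. So an episode of $\pi$ visits $j$ at least $m_j/R$ times with probability at least $c$.

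**Estimation.** Run each of the $A^S$ stationary deterministic policies $K_0$ times. For some $K_0$ depending only on $S,A,\delta$, with probability at least $1-\delta$ every row $j$ receives at least $n_j=\lceil2S^2A/\delta^2\rceil m_j$ samples.

View the successors of row $j$ as an i.i.d. sequence drawn in advance. Let $\hat p_j^{(N)}$ be the empirical law of its first $N$ terms. These laws form a backward martingale. Doob's $L^2$ inequality and the bound $\operatorname{hel}\le\chi^2/2$ give, for $m_j\ge1$,
$$\mathbb E\sup_{N\ge n_j}\operatorname{hel}(p_j,\hat p_j^{(N)})\le2S/n_j.$$
Let $\hat p$ be any admissible kernel that equals the empirical law on the visited rows. One exists, because the true rows can be used elsewhere. By Markov's inequality and a union bound, with probability at least $1-2\delta$ we have $m_j\operatorname{hel}(p_j,\hat p_j)\le\delta$ for all $j$.

**Planning.** Under any policy, some row $j$ is visited more than $m_j$ times with probability at most $SA\delta$. On the event above, Lemma 11 therefore applies to $p$ and $\hat p$ with $\lambda\le2SA\delta$, for every policy. An optimal Markov policy of $\hat p$ then loses at most $28\sqrt{2SA\delta}$ per episode.

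Run this procedure separately for each initial state, and play the resulting policy once exploration from that state is complete. The regret is at most
$$2SA^SK_0+\big(28\sqrt{2SA\delta}+4S\delta\big)K.$$
Choose $\delta$ so that the coefficient of $K$ is at most $\varepsilon$. ∎
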